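\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbf{R}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\inte}{\operatorname{int}}

\begin{document}

\title{A Short Proof of the Variational Principle\\ for Discrete Optimal Transport}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the variational principle of Gu, Luo, Sun and Yau for discrete optimal transport. The gradient of the energy, its strict convexity and the uniqueness of the solution all follow from one formula for the first order Taylor remainder. The same formula yields their principle for the discrete Monge-Amp\`ere equation.
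\end{abstract}

\section{Introduction}

\subsection{Statement of results}

Minkowski showed that a compact convex polytope can be recovered from the normals and areas of its facets by solving an extremal problem. For the graph of a convex function, the corresponding question is the following.

\medskip
\noindent{\bf Problem 1 (Minkowski problem for convex graphs)}
{\it Find a piecewise linear convex function on a given convex domain whose linear pieces have prescribed gradients and occupy prescribed volumes.}
\medskip

The answer is due to Alexandrov \cite[Theorem 7.3.2]{alex}.

\begin{theorem}[Alexandrov]\label{thm:alex}
Let $\Omega\subset\R^n$ be an $n$-dimensional compact convex polytope, let $p_1,\dots,p_k\in\R^n$ be distinct, and let $A_1,\dots,A_k$ be positive numbers with sum $\vol(\Omega)$. There is $h\in\R^k$ such that, for each $i$, the function $\max_j\{x\cdot p_j+h_j\}$ has gradient $p_i$ on a part of $\Omega$ of volume $A_i$. Any two such vectors differ by a constant vector $(c,\dots,c)$.
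\end{theorem}

Alexandrov asked for a variational proof. Gu, Luo, Sun and Yau \cite{glsy} gave one, in the stronger form of Theorem~\ref{thm:otp} below. The purpose of this paper is to prove their theorem more simply. The only tools from analysis that we need are bounded convergence, the existence of a minimum on a compact set, and the intermediate value theorem.

\subsection{Variational principles}

Fix distinct points $p_1,\dots,p_k\in\R^n$. For a vector of heights $h\in\R^k$, put
$$
u_h(x)=\max_i\{x\cdot p_i+h_i\},\qquad
W_i(h)=\{x\in\R^n \mid u_h(x)=x\cdot p_i+h_i\}.
$$
Let $\Omega\subset\R^n$ be a compact convex set with non-empty interior, let $\sigma$ be a positive continuous function on $\Omega$, and write $d\mu=\sigma\,dx$. The masses of the cells are $w_i(h)=\mu(W_i(h)\cap\Omega)$. We set $w=(w_1,\dots,w_k)$ and
$$
H=\{h\in\R^k\mid w_i(h)>0\text{ for all }i\},\qquad
H_0=\Big\{h\in H\;\Big|\;\sum_i h_i=0\Big\}.
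$$

\begin{theorem}[Gu--Luo--Sun--Yau]\label{thm:otp}
Let $A=(A_1,\dots,A_k)$ have positive entries with sum $\mu(\Omega)$.
\begin{enumerate}
\item[(a)] The equation $w(b)=A$ has a solution $b\in\R^k$, and any two solutions differ by a constant vector.
\item[(b)] The set $H$ is non-empty, open and convex. For a fixed base point $a$, the function
\begin{equation}\label{eq:E}
E(h)=\int_a^h\sum_{i=1}^k w_i(h)\,dh_i-\sum_{i=1}^k A_ih_i
\end{equation}
does not depend on the path of integration. It is convex on $H$ and strictly convex on $H_0$, and its minimum points on $H$ are exactly the solutions $b$.
\item[(c)] The map $\nabla u_b$ minimizes $\int_\Omega|x-T(x)|^2d\mu$ among all transport maps $T:(\Omega,\mu)\to(\R^n,\sum_iA_i\delta_{p_i})$.
\end{enumerate}
\end{theorem}

This is Theorem 1.2 of \cite{glsy}, where ``maximum points'' is a misprint for ``minimum points''. Taking $\sigma\equiv1$ gives Theorem~\ref{thm:alex}. Parts (a) and (c) also follow from Brenier's theorem \cite{bre}, which we do not use.

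Short proofs of several parts of the theorem are known, and we keep them. The supporting plane inequality for the energy and the proof of (c) are due to Aurenhammer, Hoffmann and Aronov \cite{aha}; see also \cite[Theorem 40]{mt}. Existence by direct minimization is standard; see for instance \cite[Lemma 2.2]{ruan}. The formula for $E$ as an integral over $\Omega$ and the reason for the convexity of $H$ are in \cite{glsy}.

The long part has been strict convexity and uniqueness, which are given an argument of their own. The usual one differentiates the masses $w_i$, identifies the Hessian of $E$ with a graph Laplacian weighted by facet integrals, and shows that the graph is connected. This is done in \cite{glsy,kmt} and recently in \cite[Lemma 2.1]{ruan}. Delalande and M\'erigot \cite{dm} obtain a quantitative form of strict convexity from the Brascamp--Lieb inequality. Closest to this paper are two proofs of uniqueness that avoid the Hessian. Gei\ss, Klein, Penninger and Rote \cite[\S5]{gkpr} use the intermediate value theorem to show that raising a group of heights enlarges some cell, and then deform one solution into another, one group at a time. Staudt, Hundrieser and Munk \cite{shm} obtain uniqueness for a source with connected support within a general theory of Kantorovich potentials. That connectedness alone is responsible for uniqueness is thus not our idea.

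Our simplification is that no separate argument is needed. The remainder which one estimates in any case to compute $\nabla E$ already contains strict convexity. If it vanishes, then $u_{h+d}-u_h$ is a continuous function with finitely many values, and so it is constant. This observation replaces the Hessian, the adjacency graph and the deformation of heights. It does not give the formula for the Hessian or the infinitesimal rigidity corollary of \cite{glsy}, neither of which is part of Theorem~\ref{thm:otp}.

\subsection{Discrete Monge-Amp\`ere equation}

The same observation applies to the Dirichlet problem solved by Pogorelov \cite{pogo}. We use the terminology of \cite{glsy}.

\begin{definition}
Let $\psi$ be a convex function which is linear on each cell of a convex cell decomposition. Its discrete Hessian determinant at a vertex is the volume of the convex hull of its gradients on the $n$-dimensional cells containing that vertex.
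\end{definition}

\begin{theorem}[Pogorelov; Gu--Luo--Sun--Yau]\label{thm:dmae}
Let $\Omega\subset\R^n$ be an $n$-dimensional compact convex polytope with vertices $v_1,\dots,v_m$, and let $p_1,\dots,p_k$ be distinct interior points. Let $g_1,\dots,g_m\in\R$ and $A_1,\dots,A_k>0$. Then $\Omega$ has a convex cell decomposition with vertices exactly the $v_j$ and $p_i$, and a convex function $\psi$, linear on each cell, with $\psi(v_j)=g_j$ and with discrete Hessian determinant $A_i$ at $p_i$. It is the Legendre dual of $\max_{i,j}\{x\cdot p_i+b_i,\ x\cdot v_j-g_j\}$, where $b$ is the unique critical point of a strictly convex function on an open convex subset of $\R^k$.
\end{theorem}

The remainder formula is in \S2, and the proof of Theorem~\ref{thm:otp} is completed in \S3. Theorem~\ref{thm:dmae} is treated in \S4, which is not needed for Theorem~\ref{thm:otp}.

\section{Preliminary on PL convex functions and their integrals}

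For $h\in\R^k$ define
$$F(h)=\int_\Omega u_h\,d\mu .$$

\begin{proposition}\label{prop:key}
(a) The function $F$ is $C^1$ on $\R^k$ and $\nabla F=w$.

(b) For all $h,d\in\R^k$ we have $F(h+d)\ge F(h)+w(h)\cdot d$. If equality holds, then $d_i$ has the same value for all $i$ with $w_i(h)>0$.
\end{proposition}

\begin{proof}
Fix $h$. Since the $p_i$ are distinct, every $x$ outside finitely many hyperplanes lies in exactly one cell $W_{i(x)}(h)$. For such $x$ put
$$r_d(x)=u_{h+d}(x)-u_h(x)-d_{i(x)}.$$
Integrating, we obtain the remainder formula
\begin{equation}\label{eq:rem}
F(h+d)-F(h)-w(h)\cdot d=\int_\Omega r_d\,d\mu .
\end{equation}
The number $u_h(x)+d_{i(x)}$ is one of the terms of the maximum defining $u_{h+d}(x)$, and $|u_{h+d}-u_h|\le|d|$. Hence $0\le r_d\le2|d|$. This gives the inequality in (b).

For fixed $x$ and small $d$, the index $i(x)$ is still the only one attaining that maximum, and so $r_d(x)=0$. By bounded convergence, $\int_\Omega r_d\,d\mu=o(|d|)$ and $w(h+d)\to w(h)$ as $d\to0$. This gives (a).

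If equality holds in (b), then $r_d=0$ almost everywhere in $\Omega$. So the continuous function $u_{h+d}-u_h$ takes its values in $\{d_1,\dots,d_k\}$ on a dense subset of $\Omega$, and therefore on all of $\Omega$. As $\Omega$ is connected, this function is a constant $c$, and $r_d=0$ now says that $d_i=c$ whenever $w_i(h)>0$.
\end{proof}

\section{A proof of Theorem~\ref{thm:otp}}

There are four steps. We check that $H$ is open and convex, transfer Proposition~\ref{prop:key} to $E$, minimize $E$, and compare transport costs.

\subsection{Convexity of the domain $H$}\label{sec:H}

For each $i$, the set
$$\{(x,h)\in\inte(\Omega)\times\R^k\mid x\cdot p_i+h_i>x\cdot p_j+h_j\text{ for all }j\ne i\}$$
is open and convex. Its slice at $h$ is open and differs from $W_i(h)\cap\Omega$ by a null set, so its projection to $\R^k$ is $\{h\mid w_i(h)>0\}$. These projections are open and convex, and $H$ is their intersection.

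\subsection{Strict convexity of $E$}\label{sec:E}

By Proposition~\ref{prop:key}(a), along any piecewise smooth path formula (\ref{eq:E}) gives
$$E(h)=F(h)-F(a)-A\cdot h .$$
Thus $E$ is defined on all of $\R^k$ and $\nabla E=w-A$. By Proposition~\ref{prop:key}(b),
\begin{equation}\label{eq:tangent}
E(y)\ge E(h)+\nabla E(h)\cdot(y-h),
\end{equation}
with strict inequality if $h\in H$ and $y-h$ is not a constant vector.

Take $h=(1-t)y+tz$ with $0<t<1$. Averaging (\ref{eq:tangent}) for $y$ and for $z$ gives $(1-t)E(y)+tE(z)\ge E(h)$, so $E$ is convex. If $y\neq z$ lie in $H_0$, then $h\in H$, and $y-h$ is non-zero with sum zero, hence not constant. The inequality is then strict, so $E$ is strictly convex on $H_0$.

\subsection{Existence and uniqueness of $b$}

Since $\sum_iA_i=\mu(\Omega)$, adding a constant vector to $h$ does not change $E(h)$. Since $u_h-\max_jh_j$ is bounded on $\Omega$ independently of $h$, there is a constant $C$ with
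$$E(h)\ge\sum_iA_i\big(\max_jh_j-h_i\big)-C .$$
On the hyperplane $\sum_ih_i=0$, the right side tends to $+\infty$ with $|h|$. So $E$ attains its minimum over this hyperplane, and hence over $\R^k$, at some point $b$. Then $\nabla E(b)=0$, that is, $w(b)=A$. In particular $b\in H$.

By (\ref{eq:tangent}) at $h=b$, the minimum points of $E$, on $H$ or on $\R^k$, are exactly the vectors $b+(c,\dots,c)$. All of them solve $w=A$, because they have the same cells as $b$. Conversely, every solution is a critical point of the convex function $E$, hence a minimum point. This proves (a) and (b).

\subsection{Optimality of $\nabla u_b$}

This is the argument of \cite{aha}. A transport map $T$ satisfies $\mu(T^{-1}(p_i))=A_i$ for all $i$, and $\nabla u_b$ is such a map because $w(b)=A$. On $T^{-1}(p_i)$ we have $x\cdot T(x)\le u_b(x)-b_i$. Therefore
\begin{align*}
\int_\Omega|x-T(x)|^2d\mu
&=\int_\Omega|x|^2d\mu+\sum_iA_i|p_i|^2-2\int_\Omega x\cdot T(x)\,d\mu\\
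&\ge\int_\Omega|x|^2d\mu+\sum_iA_i|p_i|^2-2\big(F(b)-A\cdot b\big).
\end{align*}
The last line does not depend on $T$, and equality holds for $T=\nabla u_b$. This proves (c) and completes the proof of Theorem~\ref{thm:otp}. \qed

\section{A proof of Theorem~\ref{thm:dmae}}

Put $\varphi(x)=\max_j\{x\cdot v_j-g_j\}$ and $U_h=\max\{\varphi,u_h\}$. Define
$$
V_i(h)=\{x\mid U_h(x)=x\cdot p_i+h_i\},\qquad
G(h)=\int_{\R^n}(U_h-\varphi)\,dx-A\cdot h .
$$
Let $H'$ be the set of $h$ for which all $V_i(h)$ have positive volume. It is open and convex by the argument of \S\ref{sec:H}, applied on $\R^n$ with the additional inequalities $x\cdot p_i+h_i>x\cdot v_j-g_j$.

The $p_i$ are interior points, so for some $\varepsilon>0$ we have $\max_j x\cdot v_j\ge x\cdot p_i+\varepsilon|x|$ for all $x$ and $i$. Hence, for $h$ in any bounded set, $\varphi>u_h$ outside a fixed ball. Apply Proposition~\ref{prop:key} on a larger closed ball, with $\sigma\equiv1$, the $k+m$ slopes $p_i,v_j$, and the last $m$ heights fixed at $-g_j$. Part (a) shows that $G$ is $C^1$ with $\partial G/\partial h_i=\vol(V_i(h))-A_i$. Some cell belonging to a $v_j$ has positive volume in the larger ball, and its height does not move. So part (b) gives (\ref{eq:tangent}) for $G$, with strict inequality whenever $h\in H'$ and $y\ne h$. As in \S\ref{sec:E}, $G$ is strictly convex on $H'$.

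Write $t=\max_ih_i$ and $S=\sum_iA_i$. Since $U_h\ge\varphi$, for every ball $B$ we have
$$\int_{\R^n}(U_h-\varphi)\,dx\ge\int_B(u_h-\varphi)\,dx\ge t\vol(B)-C_B,$$
where $C_B$ is independent of $h$. Using two balls, of volumes $S/2$ and $3S/2$, we get
$$G(h)\ge\tfrac12S|t|+\sum_iA_i(t-h_i)-C .$$
The right side tends to $+\infty$ with $|h|$, so $G$ has a minimum point $b$. It satisfies $\vol(V_i(b))=A_i$, lies in $H'$, and is the only critical point of $G$ there.

It remains to pass to the Legendre dual $\psi(y)=\sup_x\{x\cdot y-U_b(x)\}$. We use two textbook facts \cite[\S\S12, 19, 25]{rock}.
\begin{itemize}
\item The dual of a finite maximum $\max_s\{x\cdot q_s-c_s\}$ is finite exactly on $\conv\{q_s\}$. Its graph is the lower boundary of $\conv\{(q_s,c_s)\}$, and its dual is the original function.
\item At an interior point of its domain, the subdifferential of a PL convex function is the convex hull of its gradients on the $n$-dimensional cells containing that point.
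\end{itemize}
By the first fact, the lower faces of the convex hull of the points $(p_i,-b_i)$ and $(v_j,g_j)$ project to a cell decomposition of $\Omega$, and $\psi$ is linear on each cell. One of these points is a lower vertex if its affine function is the unique maximum in $U_b$ at some $x$. This holds for $p_i$ because $\vol(V_i(b))>0$. It holds for $v_j$ by taking $x$ far out in a direction that exposes the vertex $v_j$ of $\Omega$. So the vertices of the decomposition are exactly the $p_i$ and $v_j$, with $\psi(p_i)=-b_i$ and $\psi(v_j)=g_j$.

Finally, $x$ is a subgradient of $\psi$ at $p_i$ if and only if
$$x\cdot p_i+b_i=\sup_y\{x\cdot y-\psi(y)\}=U_b(x),$$
that is, if and only if $x\in V_i(b)$. By the second fact, the discrete Hessian determinant of $\psi$ at $p_i$ is $\vol(V_i(b))=A_i$. \qed

\begin{thebibliography}{99}

\bibitem{alex} A. D. Alexandrov, \emph{Convex Polyhedra}, Springer, 2005.

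\bibitem{aha} F. Aurenhammer, F. Hoffmann and B. Aronov, Minkowski-type theorems and least-squares clustering, \emph{Algorithmica} 20 (1998), 61--76.

\bibitem{bre} Y. Brenier, Polar factorization and monotone rearrangement of vector-valued functions, \emph{Comm. Pure Appl. Math.} 44 (1991), 375--417.

\bibitem{dm} A. Delalande and Q. M\'erigot, Quantitative stability of optimal transport maps under variations of the target measure, arXiv:2103.05934.

\bibitem{gkpr} D. Gei\ss, R. Klein, R. Penninger and G. Rote, Optimally solving a transportation problem using Voronoi diagrams, arXiv:1206.3057.

\bibitem{glsy} X. Gu, F. Luo, J. Sun and S.-T. Yau, Variational principles for Minkowski type problems, discrete optimal transport, and discrete Monge-Amp\`ere equations, arXiv:1302.5472.

\bibitem{kmt} J. Kitagawa, Q. M\'erigot and B. Thibert, Convergence of a Newton algorithm for semi-discrete optimal transport, arXiv:1603.05579.

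\bibitem{mt} Q. M\'erigot and B. Thibert, Optimal transport: discretization and algorithms, arXiv:2003.00855.

\bibitem{pogo} A. V. Pogorelov, \emph{Monge-Amp\`ere Equations of Elliptic Type}, Noordhoff, 1964.

\bibitem{rock} R. T. Rockafellar, \emph{Convex Analysis}, Princeton University Press, 1970.

\bibitem{ruan} Y. Ruan, Sharp potential and Brenier map $W_2$-stability for log-concave sources, arXiv:2610.39272.

\bibitem{shm} T. Staudt, S. Hundrieser and A. Munk, On the uniqueness of Kantorovich potentials, arXiv:2201.08316.

\end{thebibliography}

\end{document}
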